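\documentclass[fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\Links}{\mathrm{Links}}
\newcommand{\src}{\mathit{src}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}

\title[Points-To Queries with Single Dereferences]
{PSPACE-Completeness for Points-To Queries of Flow-Insensitive Programs
with Single Dereferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives two complexity results on precise flow-insensitive points-to
analysis of normalized programs. Such a program is a set of statements of the
forms $x:=\&y$, $x:=y$, $x:={*}y$ and ${*}x:=y$, executed in an arbitrary order.
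Andersen's analysis is defined on these programs, and the known intractability
results do not cover them, since they need nested dereferences or some control
flow. The first result is that deciding whether one points-to fact can hold is
PSPACE-complete when the initial memory is given. The main idea is a translation
of a sliding puzzle into a program that reaches its goal only if no pointer is
lost. The second result is that, starting from the empty memory, deciding whether
two points-to facts can hold at the same time is PSPACE-complete. The key idea is
a pointer that sweeps the memory and cannot overtake an old value. The case of a
single fact from the empty memory is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Points-to analysis computes the variables to which a pointer may point, and many
other program analyses depend on it. Its flow-sensitive version is undecidable in
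the presence of dynamic allocation~\cite{Landi92,Ramalingam94}. For this reason
practical analyses are often \emph{flow-insensitive}: they regard a program as a
set of assignments that can be executed in any order and any number of times.

The standard flow-insensitive analysis is Andersen's~\cite{Andersen94}. It first
\emph{normalizes} a program so that each statement has at most one dereference,
and then it solves a system of inclusion constraints in cubic
time~\cite{Mathiasen21}. Its answer over-approximates the flow-insensitive
semantics, and it is natural to ask what an exact answer costs.
Horwitz~\cite{Horwitz97} showed that the exact problem is NP-hard when a statement
may contain arbitrarily many dereferences. This does not carry over to normalized
programs. Once a statement is split by temporary variables, other statements can
run between its parts. For normalized programs no efficient exact algorithm is
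known~\cite{Blackshear11}, and as far as we know no NP-hardness result is known
either, even for queries about several pointers.

This paper determines the complexity of two forms of the exact problem for
normalized programs. Both use only scalar variables and no dynamic allocation.

In the first form, a program starts from a given memory, as a C program with
static initializers does. Our first main theorem is that it is PSPACE-complete to
decide whether a given variable can come to point to another given variable.

The basic idea is to use distinct pointer values as the pieces of a sliding
puzzle. A copy overwrites its destination, so a piece can be moved without loss
only into a hole. An indirect store needs an address in a second cell, so that
cell must be a hole too. This gives moves that depend on a distant hole. The
statements also have many unintended executions. We add a checker that demands
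every piece at the end, and we show that a run which loses no piece follows the
rules of the puzzle.

In the second form, all variables are initially null, which is the usual setting,
and a query consists of two points-to facts. Our second main theorem is that it is
PSPACE-complete to decide whether both facts can hold at the same time.

The difficulty here is that the statements which create the pieces can be executed
again at any time. A run could then show the pieces to the checker one after
another without ever keeping them together. Our solution has two parts.
(a)~Creating a piece overwrites a lock variable, and one of the two facts says
that the lock is intact. (b)~Restoring the lock forces a pointer to walk through
all variables of the checker. This pointer cannot overtake a value that is left
from an earlier attempt, so the whole check takes place after the last creation.

These results fall short of the classical question in one respect. For a
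\emph{single} fact and the \emph{empty} memory we prove no lower bound, and that
problem remains open. We show that it becomes PSPACE-complete under each of three
small changes: an initial memory (Theorem~\ref{thm:first}), a second fact
(Theorem~\ref{thm:second}), or one statement that is executed last
(Corollary~\ref{cor:last}).

The closest earlier results are the following. Chakaravarthy~\cite{Chakaravarthy03}
gave a polynomial-time exact flow-insensitive analysis for scalar variables with
well-defined types. Rinetzky et al.~\cite{Rinetzky08} showed that alias analysis
is as hard as in the flow-sensitive case once short sequences of operations are
kept in order. Muth and Debray~\cite{Muth00} showed that flow-sensitive analyses
which must relate the values of several variables are PSPACE-hard. Blackshear et
al.~\cite{Blackshear11} gave an exact algorithm for finite memory that searches
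for witness runs with a SAT solver. Two ideas of our puzzle are borrowed: holes as
a resource, from sliding-block puzzles~\cite{Hearn05}, and a single agent that
sets and tests switches, from hardness proofs for games~\cite{Viglietta14}.

Section~\ref{sec:programs} defines programs and queries.
Section~\ref{sec:translation} introduces the puzzle and its translation, and
states the first main theorem. Section~\ref{sec:correct} proves it.
Section~\ref{sec:empty} extends the translation to the empty memory.
Section~\ref{sec:sweep} shows the sweep property, and Section~\ref{sec:second}
derives the second main theorem from it. Section~\ref{sec:conclusion} concludes.

\section{Normalized Pointer Programs}\label{sec:programs}

This section fixes the language, its flow-insensitive semantics, and the decision
problems.

\subsection{Syntax of Programs}

Let $V$ be a finite set of variables. \emph{Statements} are defined by
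\[
S ::= x:=\&y \ \mid\ x:=y \ \mid\ x:={*}y \ \mid\ {*}x:=y \qquad (x,y\in V).
\]
The last three forms are called a \emph{copy}, a \emph{load} and a \emph{store}.
As usual, $x$ and $y$ need not be distinct. A \emph{program} is a finite set of
statements.

\subsection{Semantics of Programs}

We identify a variable with its address. A \emph{memory} is a function
$\mu:V\to V\cup\{\nil\}$. The \emph{empty memory} maps every variable to $\nil$.
The four statements change $\mu$ as follows:
\[
\begin{array}{lll}
x:=\&y   & \text{gives } \mu[x:=y], \\
x:=y     & \text{gives } \mu[x:=\mu(y)], \\
x:={*}y  & \text{gives } \mu[x:=\mu(\mu(y))] & \text{if } \mu(y)\neq\nil, \\
{*}x:=y  & \text{gives } \mu[\mu(x):=\mu(y)] & \text{if } \mu(x)\neq\nil.
\end{array}
\]
A statement that dereferences $\nil$ cannot be executed. Treating it as a skip
would give the same reachable memories.

A \emph{run} of a program is a sequence $\mu_0,\dots,\mu_T$ in which each
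$\mu_\tau$ with $\tau\ge1$ is obtained from $\mu_{\tau-1}$ by some statement of the
program. We call this transition \emph{step} $\tau$. Every step writes exactly one
variable. We say that $x$ \emph{holds} $y$ at time $\tau$ if $\mu_\tau(x)=y$. We say
that step $\tau$ \emph{gives} $y$ to $x$ if $\mu_{\tau-1}(x)\neq y=\mu_\tau(x)$.

\subsection{Points-To Queries}

A \emph{fact} has the form $x\mapsto y$ with $x,y\in V$. It is true in $\mu$ if
$\mu(x)=y$. A \emph{query} is a finite set of facts. It is \emph{realizable} for a
program $P$ from a memory $\mu_0$ if some run of $P$ from $\mu_0$ ends in a memory
in which all its facts are true.

\begin{lem}\label{lem:upper}
Realizability of a query for a program from a memory is in $\PSPACE$.
\end{lem}
\begin{proof}
A nondeterministic algorithm keeps one memory and guesses the next statement. The
claim follows from Savitch's theorem
$\mathrm{NPSPACE}=\PSPACE$~\cite{Savitch70}.
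\end{proof}

\begin{exa}
Consider the program $\{x:=\&a,\ y:=\&b,\ x:=y,\ y:=x\}$ and the empty memory.
Each of the facts $x\mapsto b$ and $y\mapsto a$ is realizable. They are not
realizable together, since after any step either $x$ holds $a$, or $y$ holds $b$,
or $x$ and $y$ hold the same value. Two values cannot be exchanged without a spare
variable.
\end{exa}

\subsection{Relation to Andersen's Analysis}

Queries with two facts are what Andersen's analysis approximates in its rules for
dereferences. For a store ${*}x:=y$, it infers $a\mapsto b$ from $x\mapsto a$ and
$y\mapsto b$. The store really has this effect only if the two facts are true at
the same time. The rule for loads is similar. Our second theorem says that the
exact test for such a pair of facts is as hard as any problem in $\PSPACE$.

\section{Translation for Given Initial Memories}\label{sec:translation}

This section introduces hole systems, translates them into programs, and states
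the first main theorem.

\subsection{Hole Systems}

\begin{defi}
A \emph{hole system} $H$ consists of a finite set $C$ of \emph{cells}, a partition
of $C$ into \emph{blocks}, two distinct cells $s$ and $t$, and a set of
\emph{rules} of three kinds:
\[
\text{free moves } u\Rightarrow u', \qquad
\text{guarded moves } u\Rightarrow_y u', \qquad
\text{exits } \Rightarrow_y u'.
\]
In a move, $u$ and $u'$ are distinct cells of the same block. The cell $y$ is the
\emph{guard} of the rule. A cell is \emph{active} if it is $t$ or a guard, and
\emph{passive} otherwise. We require the following.
\begin{itemize}
\item[(H1)] Each cell is the guard of at most one rule, and $t$ is not a guard.
\item[(H2)] In each guarded move $u\Rightarrow_y u'$, the cell $u$ is passive.
\item[(H3)] Each active cell $u$ has a free move $u\Rightarrow u'$ with $u'$
passive.
\end{itemize}
\end{defi}

A \emph{position} is a set $O\subseteq C$, whose elements are called \emph{holes}.
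A rule applies to $O$ if $u'\notin O$ and those of $u$ and $y$ that occur in the
rule are in $O$. A move produces $(O\setminus\{u\})\cup\{u'\}$, and an exit
produces $O\cup\{u'\}$. A position is \emph{reachable} if it is obtained from
$\{s\}$ by applying rules. The system is \emph{safe} if every reachable position
has at most one hole in each block. It is \emph{winning} if some reachable position
contains $t$.

\begin{lem}\label{lem:holes}
Every language in $\PSPACE$ has a polynomial-time reduction that produces a safe
hole system, which is winning if and only if the input is in the language.
\end{lem}
\begin{proof}
A \emph{Boolean program} has bits $X_1,\dots,X_n$, initially $0$, and a finite
directed graph with two nodes $q_0$ and $q_f$. Each edge is labelled by an
assignment $X_i:=c$ or a test $X_i=c$, where $c\in\{0,1\}$. We call $(i,c)$ the
\emph{literal} of the edge. The program \emph{accepts} if some execution leads from
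$q_0$ to $q_f$.

A polynomial-space Turing machine with a binary tape is simulated by such a program
in the standard way. The bits hold the tape, the nodes record the state and the
head position, and a transition is a test followed by an assignment. An initial
chain of assignments writes the whole initial tape, so every bit is assigned before
it is tested.

We build a hole system from this program. The \emph{control block} has cells $x_q$
for the nodes $q$, cells $a_e$ for the edges $e$, cells $d_e$ for the assignment
edges $e$, cells $s_i,o_i$ for $1\le i\le n$, and cells $t,t'$. We put $s=s_1$ and
write $s_{n+1}$ for $x_{q_0}$. \emph{Block} $i$ has a cell $w_i$ and a cell $y_e$
for each edge $e$ on the bit $X_i$. The rules are
\[
s_i\Rightarrow o_i,\quad o_i\Rightarrow s_{i+1},\quad \Rightarrow_{o_i}w_i,
\qquad x_{q_f}\Rightarrow t,\quad t\Rightarrow t',
\]
and, for each edge $e$ from $q$ to $q'$ on the bit $X_i$,
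\[
\begin{array}{ll}
x_q\Rightarrow a_e & \text{if $e$ is a test},\\
x_q\Rightarrow d_e,\quad d_e\Rightarrow a_e,\quad w_i\Rightarrow_{d_e}y_e
  & \text{if $e$ is an assignment},\\
a_e\Rightarrow_{y_e}x_{q'},\quad y_e\Rightarrow w_i & \text{in both cases},\\
y_e\Rightarrow y_{e'} & \text{for each $e'\neq e$ with the same literal}.
\end{array}
\]
The active cells are $t$ and the cells $o_i$, $d_e$, $y_e$. Conditions (H1)--(H3)
are immediate.

We show safety. The control block always has exactly one hole. This hole passes
through $s_1,o_1,\dots,s_n,o_n$ first and never returns to them. During this period
no $d_e$ is a hole, so a hole created at $w_i$ stays there. Hence the exit to $w_i$
is applied at most once.

Suppose the program accepts. We first apply all $n$ exits and then follow an
accepting execution. Once $X_i$ has been assigned, we keep the hole of block $i$ at
a cell $y_e$ whose literal gives the current value of $X_i$. For a test $e$, we move
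this hole to $y_e$, and the control hole passes through $a_e$. For an assignment
$e$, we move the hole of block $i$ to $w_i$, the control hole to $d_e$, the hole of
block $i$ to $y_e$, and the control hole through $a_e$. Finally the control hole
moves to $t$.

For the converse, consider a reachable position whose control hole is at $x_q$, or
at $d_e$ or $a_e$ for an edge $e$ leaving $q$. We claim that the program can reach
$q$ with a valuation $\beta$ such that
\begin{quote}
if $y_{e'}$ is a hole and $e'$ has the literal $(i,c)$, then $\beta(X_i)=c$, unless
the control hole is at $d_e$ or $a_e$ for an assignment $e$ to $X_i$.
\end{quote}
This is true when the control hole first arrives at $x_{q_0}$, since no $y_{e'}$ is
a hole then. Every later rule that keeps the control hole among these cells, other
than $a_e\Rightarrow_{y_e}x_{q'}$, preserves the claim with the same $\beta$. When
that rule is applied, $y_e$ is the only hole of its block. If $e$ is a test, it
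succeeds under $\beta$. If $e$ is an assignment, we update $\beta$ by $e$. In both
cases the claim holds for $q'$. The cell $t$ is entered only from $x_{q_f}$, so a
winning system yields an accepting execution.
\end{proof}

\subsection{Translation $P$}

Let $H$ be a hole system, and put $N=|C|+1$. The variables of the program $P(H)$ are
the cells of $H$, the \emph{tokens} $c_0,\dots,c_N$, the \emph{flags}
$f_1,\dots,f_N$, the \emph{track} $k_0,\dots,k_N$, and further variables
$b_1,\dots,b_N,m,v,\ell,z,r$. Its statements are listed in Figure~\ref{fig:P}.

\begin{figure}[ht]
\rule{\textwidth}{1pt}
\[
\begin{array}{lll}
\textbf{(Free)}   & u:=u' & \text{for each } u\Rightarrow u'\\
\textbf{(Guard)}  & y:=\&u,\quad {*}y:=u' & \text{for each } u\Rightarrow_y u'\\
\textbf{(Exit)}   & y:=\&m,\quad {*}y:=u' & \text{for each } \Rightarrow_y u'\\
\textbf{(Drain)}  & t:=\&m,\quad {*}t:=u & \text{for each } u\in C\setminus\{t\}\\
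\textbf{(Link)}   & c_0:=\&k_N,\quad c_j:=\&f_j & \text{for } 1\le j\le N\\
\textbf{(Report)} & v:={*}m,\quad {*}v:=v\\
\textbf{(Key)}    & b_j:=\&k_{j-1},\quad {*}f_j:=b_j & \text{for } 1\le j\le N\\
\textbf{(Track)}  & k_0:=\&r,\quad k_j:={*}f_j & \text{for } 1\le j\le N\\
\textbf{(Last)}   & \ell:={*}s,\quad z:={*}\ell
\end{array}
\]
\rule{\textwidth}{1pt}
\caption{The program $P(H)$}\label{fig:P}
\end{figure}

In the initial memory $\mu_H$, the cell $s$ holds $c_0$, the variable $v$ holds
$f_1$, and $m$ holds $c_2$. The other $|C|-1$ cells hold $c_3,\dots,c_N$ in some
fixed order. All remaining variables hold $\nil$. The query is $z\mapsto r$.

We explain the role of each group of statements.

The group \textbf{(Free)} moves a token from $u'$ to $u$, and thereby moves a hole
from $u$ to $u'$.

The group \textbf{(Guard)} does the same, but it has to overwrite the guard $y$ with
an address first. If the store is executed while $y$ still holds a token $c_j$, it
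only writes garbage into the variable $c_j$.

The groups \textbf{(Exit)} and \textbf{(Drain)} move tokens to $m$. When $t$ is a
hole, every token can leave in this way.

The groups \textbf{(Link)} and \textbf{(Report)} record a token that has arrived at
$m$. If $m$ holds $c_j$ with $j\ge1$, then $v$ can obtain $f_j$, and ${*}v:=v$ makes
$f_j$ point to itself. This store can also make a passive cell point to itself.
Condition (H2) ensures that it never writes to an active cell.

The groups \textbf{(Key)} and \textbf{(Track)} check all flags. A flag $f_j$ that
points to itself can be changed to point to $k_{j-1}$, and then the value $r$ can be
carried from $k_{j-1}$ to $k_j$.

The group \textbf{(Last)} carries $r$ from $k_N$ to $z$. It needs the token $c_0$,
and it accepts this token only in the cell $s$.

\begin{exa}
Take the blocks $\{s,o,s',d,a,t,t'\}$ and $\{w,y\}$ with the rules
\[
s\Rightarrow o\Rightarrow s'\Rightarrow d\Rightarrow a\Rightarrow_y t\Rightarrow t',
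\qquad \Rightarrow_o w,\qquad w\Rightarrow_d y,\qquad y\Rightarrow w.
\]
The positions $\{s\}$, $\{o\}$, $\{o,w\}$, $\{s',w\}$, $\{d,w\}$, $\{d,y\}$,
$\{a,y\}$, $\{t,y\}$ show that this system is winning. After $c_0$ has been read from
$s$, they are simulated by
\begin{align*}
& s:=o;\quad o:=\&m;\ {*}o:=w;\quad o:=s';\quad s':=d;\\
& d:=\&w;\ {*}d:=y;\quad d:=a;\quad y:=\&a;\ {*}y:=t.
\end{align*}
If $y:=\&a$ were executed at the very beginning, the only copy of the token in $y$
would be lost, and its flag could never be set.
\end{exa}

\subsection{First Main Theorem}

The translation has the following property, which is proved in the next section.

\begin{prop}[Correctness of $P$]\label{prop:P}
Let $H$ be a safe hole system. Then $H$ is winning if and only if $z\mapsto r$ is
realizable for $P(H)$ from $\mu_H$.
\end{prop}

The program $P(H)$ and the memory $\mu_H$ are computable in polynomial time. Hence
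Lemmas~\ref{lem:upper} and~\ref{lem:holes} give our first result.

\begin{thm}[One Fact from a Given Memory]\label{thm:first}
It is PSPACE-complete to decide whether a single fact is realizable for a given
normalized program from a given memory.
\end{thm}

\subsection{Other Results on Exact Analysis}

The known lower bounds obtain control over the order of execution from the language.
In~\cite{Horwitz97} a long chain of dereferences is evaluated atomically.
In~\cite{Rinetzky08} several operations are guaranteed to be executed in sequence,
and in~\cite{Muth00} a control-flow graph is available. A normalized program has none
of these. In $P(H)$ every statement is available at all times, and the order is
enforced only by the need to keep the tokens.

There is no conflict with the polynomial-time result of~\cite{Chakaravarthy03}. Our
programs make variables point to themselves, so they do not have well-defined types
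in the sense of that paper.

\section{Correctness of Translation}\label{sec:correct}

This section proves Proposition~\ref{prop:P}. We allow some extra steps in the runs,
so that the lemmas can be used again for the second theorem.

\subsection{Noisy Runs and Types}

Let $\Low$ be the set consisting of the tokens, the passive cells and $m$. Let
$\Links=\{f_1,\dots,f_N,k_N\}$. The \emph{line} is the sequence
\[
\Lambda=(k_0,f_1,k_1,f_2,\dots,f_N,k_N,\ell,z).
\]
The \emph{successor} of a variable of $\Lambda$ other than $z$ is the next variable in
this sequence.

A \emph{noisy run} of $P(H)$ may use additional variables. Each of its steps executes
a statement of $P(H)$ or is one of the following.
\begin{itemize}
\item[(N1)] A variable of $\Low$ or $\Lambda$ is set to its own address.
\item[(N2)] A variable of $\Lambda$ other than $z$ is set to its successor, or $z$ is
set to a value other than $r$.
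\item[(N3)] A variable of $\Low$ is set to a token or to $\nil$.
\item[(N4)] The variable $r$ or an additional variable is set to any value.
\end{itemize}

A memory is \emph{typed} if each variable in the following table holds $\nil$ or one
of the values listed for it.
\[
\begin{array}{l|l}
\text{variable} & \text{values}\\ \hline
\text{each cell, and } m & \Low\\
c_0 & \Low\cup\{k_N\}\\
c_j\ (j\ge1) & \Low\cup\{f_j\}\\
v & \Low\cup\Links\\
\ell & \Low\cup\Links\cup\{\ell,z\}\\
b_j & k_{j-1}\\
f_j & k_{j-1},\ f_j,\ k_j\\
k_j & r,\text{ and the variables of $\Lambda$ up to and including the successor of } k_j
\end{array}
\]
Both $\mu_H$ and the empty memory are typed.

\begin{lem}\label{lem:types}
In a noisy run from a typed memory, every memory is typed.
\end{lem}
\begin{proof}
The statements of (Free), (Guard), (Exit) and (Drain) write a value of
$\Low\cup\{\nil\}$ into a cell or a variable of $\Low$. For $y:=\&u$ this uses (H2).
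The loads $v:={*}m$ and $\ell:={*}s$ read a variable of $\Low$, whose value is in
$\Low\cup\Links\cup\{\nil\}$. The store ${*}v:=v$ and the steps (N1) make a variable
of $\Low$ or $\Lambda$ point to itself, which the table allows. The store
${*}f_j:=b_j$ writes $k_{j-1}$ or $\nil$ into $k_{j-1}$, $f_j$ or $k_j$. The load
$k_j:={*}f_j$ reads one of these three variables, and all their values are allowed
for $k_j$. The remaining steps write an allowed constant, or write a variable that
is not in the table.
\end{proof}

In particular, no store of $P(H)$ ever writes an active cell, $v$, $\ell$, $z$ or $r$.

\subsection{History of the Checker}

The next lemma follows the value $r$ backwards from $z$.

\begin{lem}\label{lem:trace}
Consider a noisy run from a typed memory in which all variables of $\Lambda$ hold
$\nil$. Suppose that $z$ holds $r$ at time $T$. Then there are times
$\tau_1<\dots<\tau_{N+1}\le T$ and $\sigma_j<\tau_j$ $(1\le j\le N+1)$ with the
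following properties.
\begin{enumerate}
\item For $j\le N$, the variable $k_j$ holds $r$ throughout $[\tau_j,\tau_{j+1}]$. The
variable $z$ holds $r$ throughout $[\tau_{N+1},T]$.
\item For $j\le N$, the flag $f_j$ holds $f_j$ or $k_{j-1}$ throughout
$[\sigma_j,\tau_j]$. Step $\sigma_j$ is either ${*}v:=v$ with $v$ holding $f_j$, or a
step \textup{(N1)} on $f_j$.
\item The variable $\ell$ holds $k_N$ throughout $[\sigma_{N+1},\tau_{N+1}]$, and $s$
holds $c_0$ at time $\sigma_{N+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau_{N+1}\le T$ be the last step that gives $r$ to $z$. It must be
$z:={*}\ell$. Among the variables that $\ell$ can hold, only $k_N$ and $z$ can hold
$r$, and $z$ is excluded since its value changes. So $\ell$ holds $k_N$ and $k_N$
holds $r$ at time $\tau_{N+1}$.

Suppose that $\tau_{j+1}$ is defined for some $j\ge1$ and that $k_j$ holds $r$ at that
time. Let $\tau_j$ be the last earlier step that gives $r$ to $k_j$. It must be
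$k_j:={*}f_j$. The flag $f_j$ does not hold $f_j$ then, since a flag never holds $r$.
It does not hold $k_j$, since the value of $k_j$ changes. So $f_j$ holds $k_{j-1}$ and
$k_{j-1}$ holds $r$ at time $\tau_j$. This defines all $\tau_j$ and proves~(1).

Consider the last step before $\tau_j$ that gives $k_{j-1}$ to $f_j$. It must be
${*}f_j:=b_j$, executed while $f_j$ holds $f_j$. Let $\sigma_j$ be the last step before
that one which gives $f_j$ to $f_j$. Only ${*}v:=v$ and (N1) can do this, which
proves~(2).

Let $\sigma_{N+1}$ be the last step before $\tau_{N+1}$ that gives $k_N$ to $\ell$. It
must be $\ell:={*}s$. The only variable of $\Low$ that can hold $k_N$ is $c_0$, which
proves~(3).
\end{proof}

\subsection{Conservation of Tokens}

The next lemma is the core of the reduction. It makes no assumption on where the
tokens are at the beginning.

\begin{lem}\label{lem:conserve}
Let $H$ be safe. Consider a noisy run from a typed memory that has no step
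\textup{(N3)}. Suppose that $s$ holds $c_0$ at some time, and that for each
$1\le j\le N$ the variable $v$ holds $f_j$ at some time. Then $H$ is winning.
\end{lem}
\begin{proof}
\textbf{Step 1} (carriers).
Let $J$ be the set of $j\in\{1,\dots,N\}$ such that, at time $0$, $v$ does not hold
$f_j$ and $m$ does not hold $c_j$. Then $|J|\ge N-2=|C|-1$. For $j\in J$, some step
gives $f_j$ to $v$. This step is $v:={*}m$, and by the types $m$ holds $c_j$ at that
point. Let $T_j\ge1$ be the first time at which $m$ holds $c_j$.

There is no step (N3). Hence a step that gives a token to a cell or to $m$ is a copy of
(Free) or a store of (Guard), (Exit) or (Drain). In each case it takes the token from a
cell, which we call its \emph{source}.

For $j\in J$ and $\tau<T_j$ we define a cell $\kappa_j(\tau)$ that holds $c_j$ at time
$\tau$, going backwards in time. Let $\kappa_j(T_j-1)$ be the source of step $T_j$. If
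step $\tau$ changes the value of $\kappa_j(\tau)$, let $\kappa_j(\tau-1)$ be the source
of that step. Otherwise let $\kappa_j(\tau-1)=\kappa_j(\tau)$. We call $\kappa_j$ a
\emph{carrier}, and say that it \emph{ends} at step $T_j$. We also choose a time $T_0$
at which $s$ holds $c_0$, and define $\kappa_0(\tau)$ for $\tau\le T_0$ in the same way
from $\kappa_0(T_0)=s$.

Different carriers are in different cells at any one time, since their tokens differ.
We also have:
\begin{itemize}
\item[$(\dagger)$] If step $\tau$ changes the value of a cell $u$, then no carrier
$\kappa_j$ with $\tau\le T_j$ is in $u$ at time $\tau-1$.
\end{itemize}
Indeed, such a carrier would stay in $u$, move to another cell, or end. In the first
case the value of $u$ is unchanged. In the other two cases the step writes a variable
other than $u$.

\textbf{Step 2} (the initial position).
At time $0$ there are at least $|C|$ carriers, so each cell contains exactly one.
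Suppose that each cell contains a carrier at time $\tau-1<T_0$. By $(\dagger)$, step
$\tau$ changes no cell. It cannot give a token to $m$ either, since that needs a cell
holding $m$, and all cells hold tokens. So no carrier moves or ends up to time $T_0$,
and therefore $\kappa_0(0)=s$.

From now on we ignore $\kappa_0$ and put
\[
O_\tau=C\setminus\{\kappa_j(\tau)\mid j\in J,\ \tau<T_j\}.
\]
Then $O_0=\{s\}$. A cell that does not hold a token at time $\tau$ is in $O_\tau$. At the
end of the run all carriers have ended, so there is a first time $\tau^*$ with
$t\in O_{\tau^*}$.

\textbf{Step 3} (simulation).
For an active cell $y$, let $\alpha(y)$ be the variable such that $y:=\&\alpha(y)$ is in
$P(H)$. It is unique by (H1). We show the following for $\tau\le\tau^*$ by induction.
\begin{itemize}
\item[(i)] The position $O_\tau$ is reachable.
\item[(ii)] At time $\tau$, each active cell $y$ holds a token or $\alpha(y)$.
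\end{itemize}
Both are true at time $0$. Assume them for $\tau-1<\tau^*$.

For (ii), an active cell $y$ is written only by $y:=\&\alpha(y)$ and by copies $y:=u'$
of (Free). Suppose that such a copy gives $y$ a value that is not a token. Then
$u'\in O_{\tau-1}$, and $y\in O_{\tau-1}$ by $(\dagger)$. These are two holes of one
block in a reachable position, which contradicts safety.

For (i), suppose $O_\tau\neq O_{\tau-1}$. Then exactly one carrier leaves a cell
$u'\notin O_{\tau-1}$. It either ends, or enters a cell $u$, which is in $O_{\tau-1}$ by
$(\dagger)$. If the step is a copy $u:=u'$, then $O_\tau$ is obtained by the free move
$u\Rightarrow u'$. Otherwise the step is a store ${*}y:=u'$, where the active cell $y$
holds $u$ or $m$. This value is not a token. Hence $y\in O_{\tau-1}$, and $y$ holds
$\alpha(y)$ by (ii). We have $y\neq t$ since $\tau-1<\tau^*$. By (H1), the store and
$\alpha(y)$ come from the same rule, which is $u\Rightarrow_y u'$ or $\Rightarrow_y u'$.
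This rule applies to $O_{\tau-1}$ and produces $O_\tau$.

Thus $O_{\tau^*}$ is reachable and contains $t$.
\end{proof}

\subsection{Correctness Proof}

We first construct a run from a winning sequence of moves.

\begin{lem}\label{lem:run}
Let $H$ be winning, and let $\mu$ agree with $\mu_H$ on $C\cup\{m,v\}$. Then some run
of $P(H)$ from $\mu$ ends with $z$ holding $r$. It writes neither $r$ nor any variable
outside $P(H)$.
\end{lem}
\begin{proof}
When $m$ holds $c_j$ with $j\ge1$, we \emph{report} $c_j$ by executing $c_j:=\&f_j$,
$v:={*}m$ and ${*}v:=v$. After this, $f_j$ holds $f_j$.

First execute $c_0:=\&k_N$ and $\ell:={*}s$, so that $\ell$ holds $k_N$. Execute
${*}v:=v$, so that $f_1$ holds $f_1$, and report $c_2$.

Next follow a sequence of rules from $\{s\}$ to a position containing $t$. We maintain
that the cells which are not holes hold exactly the unreported tokens among
$c_3,\dots,c_N$. For each rule, execute its statements from Figure~\ref{fig:P} in the
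order listed. After an exit, report the token in $m$. The only cells written are holes,
so the invariant is kept.

When $t$ is a hole, execute $t:=\&m$. For each cell $u$ that is not a hole, execute
${*}t:=u$ and report its token. Now every flag holds itself.

Finally execute $k_0:=\&r$. For $j=1,\dots,N$ execute $b_j:=\&k_{j-1}$, ${*}f_j:=b_j$
and $k_j:={*}f_j$. Then $k_N$ holds $r$, and $z:={*}\ell$ completes the run.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
The only-if part is Lemma~\ref{lem:run}. For the if part, take a run of $P(H)$ from
$\mu_H$ that ends with $z$ holding $r$. It has none of the steps (N1)--(N4). By
Lemma~\ref{lem:trace}, $s$ holds $c_0$ at some time and $v$ holds each $f_j$ at some
time. Hence $H$ is winning by Lemma~\ref{lem:conserve}.
\end{proof}

\section{Translation for the Empty Memory}\label{sec:empty}

We now turn to the second result. This section extends $P(H)$ to a program $P^+(H)$
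that builds its own initial memory.

\subsection{Translation $P^+$}

We add the variables $\src,g,p,h_1,h_2,h_3$. The \emph{path} is the line $\Lambda$
followed by $h_1,h_2,h_3,p,g$. From now on, the successor of $z$ is $h_1$. The program
$P^+(H)$ consists of $P(H)$ and the statements in Figure~\ref{fig:Pplus}. The query is
\[
\{\,p\mapsto h_3,\ g\mapsto g\,\}.
\]

\begin{figure}[ht]
\rule{\textwidth}{1pt}
\[
\begin{array}{lll}
\textbf{(Create)} & \src:=\&c_j & \text{for } 0\le j\le N\\
                  & g:=\&x & \text{for $x$ a passive cell or } m\\
                  & {*}g:=\src\\
\textbf{(Path)}   & x:=\&x' & \text{for consecutive $x,x'$ on the path}\\
\textbf{(Walk)}   & r:=\&k_0,\quad r:={*}r,\quad {*}r:=r\\
\textbf{(Read)}   & p:={*}z
\end{array}
\]
\rule{\textwidth}{1pt}
\caption{The additional statements of $P^+(H)$}\label{fig:Pplus}
\end{figure}

The group \textbf{(Create)} puts tokens into the cells. It uses $g$ as its address
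variable, so the fact $g\mapsto g$ acts as a lock.

The groups \textbf{(Path)} and \textbf{(Walk)} let $r$ walk along the path. In order to
advance from a variable $x$, it needs $x$ to hold its successor, and this erases the
previous value of $x$. When $r$ is at $g$, the store ${*}r:=r$ closes the lock. The same
store can forge a flag, but $r$ must erase that flag before it can go further.

The statement \textbf{(Read)} copies the value of $r$ to $p$ when the checker has
succeeded. The fact $p\mapsto h_3$ thus says that $r$ had passed the whole line at that
moment. The variables $h_1$ and $h_2$ keep $h_3$ out of reach of the other values of $z$.

\subsection{Types of the Additional Variables}

\begin{lem}\label{lem:typesplus}
Every run of $P^+(H)$ from the empty memory is a noisy run of $P(H)$, in which the steps
\textup{(N1)} execute ${*}r:=r$ and the steps \textup{(N3)} execute ${*}g:=\src$.
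Moreover, each variable in the following table holds $\nil$ or one of the values listed
for it.
\[
\begin{array}{l|l}
\text{variable} & \text{values}\\ \hline
\src & c_0,\dots,c_N\\
g & \Low\cup\{g\}\\
z & \Low\cup\Lambda\cup\{r,h_1\}\\
h_1 & h_1,\ h_2\\
h_2 & h_2,\ h_3\\
h_3 & h_3,\ p\\
r,\ p & \Low\cup\Lambda\cup\{r,h_1,h_2,h_3,p,g\}
\end{array}
\]
\end{lem}
\begin{proof}
The last row lists all variables that occur after $\&$ in $P^+(H)$, and no other address
can arise. For the rest we use induction on the length of the run. By the induction
hypothesis and Lemma~\ref{lem:types}, the current memory is typed.

The store ${*}g:=\src$ writes a token or $\nil$ into a variable of $\Low$ or into $g$. So
it is a step (N3) or (N4). The store ${*}r:=r$ makes a variable listed in the last row
point to itself, so it is a step (N1) or (N4). The statements of (Path) are steps (N2) or
(N4). The other new statements are steps (N4). All of them respect the table.

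Among the statements of $P(H)$, only $z:={*}\ell$ writes a variable of the table. It reads
a variable of $\Low\cup\Links\cup\{\ell,z\}$, and all values of these variables are allowed
for $z$.
\end{proof}

We note that $r$ is written only by the statements of (Walk), and that $p$ is written only
by (Read), by $p:=\&g$ and by ${*}r:=r$.

\section{Sweep Property}\label{sec:sweep}

This section shows that a successful run performs its whole check while the lock is closed.
We fix a run of $P^+(H)$ from the empty memory that ends with $p$ holding $h_3$ and $g$
holding $g$. Let $t_0$ be the last step that writes $g$.

\begin{lem}[Lock]\label{lem:lock}
The variable $r$ holds $g$ at time $t_0$, and there is no step \textup{(N3)} after $t_0$.
Moreover, there is a time $t_1>t_0$ at which $z$ holds $r$ and $r$ holds $h_3$.
\end{lem}
\begin{proof}
Step $t_0$ writes the value $g$ into $g$. Only ${*}r:=r$ with $r$ holding $g$ can do this.
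From then on $g$ holds $g$, so ${*}g:=\src$ would write $g$ again. Hence this store is not
executed after $t_0$.

Next we observe:
\begin{itemize}
\item[$(\ddagger)$] A step gives $h_3$ to $p$ only if $z$ holds $r$ and $r$ holds $h_3$ just
before it.
\end{itemize}
Indeed, the step must be $p:={*}z$. By the two tables, $r$ is the only variable that $z$ can
hold and that can itself hold $h_3$.

Let $t'<t_0$ be the last step before $t_0$ that gives $g$ to $r$. It is $r:={*}r$, so at time
$t'-1$ the variable $r$ holds some $x$ that holds $g$. By the tables, $x$ is $g$, $r$ or $p$.
It is not $g$, since the value of $r$ changes. It is not $r$, since then $x$ would hold $r$.
So $p$ holds $g$ at time $t'$. Throughout $[t',t_0]$ the variable $r$ holds $g$. By
$(\ddagger)$, $p$ does not hold $h_3$ at time $t_0$.

Hence some step after $t_0$ gives $h_3$ to $p$. Let $t_1$ be the time just before this step.
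By $(\ddagger)$ it has the required properties, and $t_1\neq t_0$ since $r$ holds $g$ at time
$t_0$.
\end{proof}

We measure the progress of $r$ by \emph{levels}. Let $L=2N+3$ be the length of $\Lambda$. The
$i$-th variable of $\Lambda$ has level $i$, so that $\lev(k_0)=1$ and $\lev(z)=L$. Each variable
of $\Low$ has the same level as $\ell$. The values $\nil$, $r$ and $g$ have level $0$, and
$h_1,h_2,h_3,p$ have level $L+1$.

\begin{lem}\label{lem:level}
Let $\tau\ge t_0$. Suppose that $r$ holds $x$ at time $\tau$ and $x'$ at time $\tau+1$, and that
$\lev(x)\le L$. Then one of the following is true.
\begin{enumerate}
\item $\lev(x')\le\max(\lev(x),1)$.
\item $x$ is in $\Lambda$, it holds its successor at time $\tau$, and $\lev(x')=\lev(x)+1$.
\end{enumerate}
\end{lem}
\begin{proof}
If the value of $r$ is unchanged or the step is $r:=\&k_0$, then (1) holds. Otherwise the step
is $r:={*}r$, and $x$ holds $x'$ with $x'\neq x$. This excludes $x=r$. It also excludes $x=g$,
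since $g$ holds $g$ from $t_0$ on. If $x\in\Low$, then $x'\in\Low\cup\Links\cup\{\nil\}$, so (1)
holds. If $x$ is in $\Lambda$, the rows for $f_j$, $k_j$, $\ell$ and $z$ in the two tables show
that the successor of $x$ is its only possible value of higher level.
\end{proof}

We apply Lemma~\ref{lem:trace} to the run up to time $t_1$, and obtain times $\sigma_j$ and
$\tau_j$. The idea of the next proof is that each flag used by the checker, followed by the value
$r$ that it lets through, forms a barrier that moves along the line. The walking pointer cannot
pass this barrier.

\begin{prop}[Sweep]\label{prop:sweep}
We have $\sigma_j>t_0$ for all $1\le j\le N+1$. For $j\le N$, step $\sigma_j$ is ${*}v:=v$ with
$v$ holding $f_j$.
\end{prop}
\begin{proof}
Fix $j$. For $\tau\in[\sigma_j,t_1]$ we define a variable $F(\tau)$ of $\Lambda$ by
\[
F(\tau)=
\begin{cases}
f_j  & \text{if } \tau<\tau_j \text{ and } j\le N,\\
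\ell & \text{if } \tau<\tau_j \text{ and } j=N+1,\\
k_i  & \text{if } \tau_i\le\tau<\tau_{i+1} \text{ and } j\le i\le N,\\
z    & \text{if } \tau_{N+1}\le\tau.
\end{cases}
\]
The level of $F(\tau)$ is nondecreasing in $\tau$ and lies between $2$ and $L$. By
Lemma~\ref{lem:trace}, $F(\tau)$ does not hold its successor at time $\tau$. In the four cases it
holds $f_j$ or $k_{j-1}$, $k_N$, $r$, and $r$, respectively.

Call a time $\tau\in[\max(\sigma_j,t_0),t_1]$ \emph{blocked} if
$\lev(\mu_\tau(r))\le\lev(F(\tau))$. We show that if $\tau<t_1$ is blocked, then so is $\tau+1$.
Apply Lemma~\ref{lem:level} with $x=\mu_\tau(r)$. In case (1) the claim is clear. In case (2), $x$
holds its successor, so $x\neq F(\tau)$. Distinct variables of $\Lambda$ have distinct levels.
Hence $\lev(x)<\lev(F(\tau))$, and so $\lev(x')\le\lev(F(\tau))\le\lev(F(\tau+1))$.

The time $t_1$ is not blocked, since $r$ holds $h_3$ then. Therefore no time is blocked.

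If $\sigma_j\le t_0$, then $t_0$ would be blocked, since $r$ holds $g$ at that time. So
$\sigma_j>t_0$. If $j\le N$ and step $\sigma_j$ were a step (N1), it would be ${*}r:=r$ with $r$
holding $f_j$, and $\sigma_j$ would be blocked. The claim now follows from
Lemma~\ref{lem:trace}\,(2).
\end{proof}

\section{Complexity of Queries with Two Facts}\label{sec:second}

We now combine the sweep property with the conservation of tokens.

\begin{thm}[Two Facts from the Empty Memory]\label{thm:second}
It is PSPACE-complete to decide whether a query with two facts is realizable for a given normalized
program from the empty memory.
\end{thm}
\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. The program $P^+(H)$ is computable in polynomial time. By
Lemma~\ref{lem:holes}, it suffices to show that a safe hole system $H$ is winning if and only if
$\{p\mapsto h_3,\ g\mapsto g\}$ is realizable for $P^+(H)$ from the empty memory.

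Suppose that the query is realizable. Take $t_0$ and $t_1$ as in Section~\ref{sec:sweep}, and
consider the part of the run from time $t_0$ to time $t_1$. By Lemmas~\ref{lem:types}
and~\ref{lem:typesplus}, it is a noisy run from a typed memory. By Lemma~\ref{lem:lock}, it has no
step (N3). By Proposition~\ref{prop:sweep} and Lemma~\ref{lem:trace}\,(3), during this part $v$ holds
each $f_j$ at some time and $s$ holds $c_0$ at some time. Hence $H$ is winning by
Lemma~\ref{lem:conserve}.

Conversely, suppose that $H$ is winning. We construct a run in four phases.

(i) The statements $\src:=\&c_j$, $g:=\&x$ and ${*}g:=\src$ put any token into any passive cell or
into $m$. Put $c_1$ into $m$, and execute $c_1:=\&f_1$ and $v:={*}m$. For each active cell $u$, take a
free move $u\Rightarrow u'$ with $u'$ passive by (H3), put $\mu_H(u)$ into $u'$, and execute $u:=u'$.
Then fill the passive cells and $m$ as in $\mu_H$. The memory now agrees with $\mu_H$ on
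$C\cup\{m,v\}$.

(ii) Execute $r:=\&k_0$. While $r$ holds a variable $x\neq g$, execute $x:=\&x'$ for the next variable
$x'$ on the path, and then $r:={*}r$. When $r$ holds $g$, execute ${*}r:=r$. Now $g$ holds $g$.

(iii) Execute $r:=\&k_0$ again, and walk in the same way until $r$ holds $h_3$. Phases (ii) and (iii)
do not write any variable of $C\cup\{m,v\}$, and phase (iii) does not write $g$.

(iv) By Lemma~\ref{lem:run}, continue until $z$ holds $r$, without writing $r$ or $g$. Then execute
$p:={*}z$.

At the end $p$ holds $h_3$ and $g$ holds $g$.
\end{proof}

The two facts can be merged into one by a store that is executed only at the end.

\begin{cor}\label{cor:last}
Given a normalized program $P$, a normalized statement $S$ and a single fact, it is PSPACE-complete to
decide whether the fact is true after some run of $P$ from the empty memory followed by $S$.
\end{cor}
\begin{proof}
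The upper bound is shown as in Lemma~\ref{lem:upper}. For the lower bound take $P^+(H)$, the statement
${*}p:=g$, and the fact $h_3\mapsto g$. By Lemma~\ref{lem:typesplus}, $h_3$ never holds $g$ during a run
of $P^+(H)$. So the fact is true after the final store if and only if $p$ holds $h_3$ and $g$ holds $g$
before it.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown two PSPACE-completeness results for exact flow-insensitive analysis with at most one
dereference per statement. The first concerns one fact and a given initial memory. It rests on a
translation of hole systems in which every token has to be conserved. The second concerns two facts and
the empty memory. It rests on a lock and a sweep, which confine the check to a period in which no token
is created. Consequently, no polynomial-time algorithm answers such queries exactly unless
$\mathrm{P}=\PSPACE$, and their shortest witness runs have no polynomial bound unless
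$\mathrm{NP}=\PSPACE$.

The problem for one fact and the empty memory is left for future work. Our proof of
Corollary~\ref{cor:last} does not extend to it. If ${*}p:=g$ is added to the program itself, it can write
into the line, and Lemma~\ref{lem:types} no longer applies. Decidability for normalized programs with
dynamic allocation is another question that we have not addressed.

\end{document}
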